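\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\seq}{\subseteq}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\BD}{\text{\sc bd}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Log}{\mathsf{Log}}
\DeclareMathOperator{\amb}{amb}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rint}{relint}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Tarski's Theorem for Polyhedra in a Fixed Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intermediate logic; polyhedral semantics; completeness theorem;
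finite axiomatisability; PL embedding; van Kampen--Flores theorem.}

\begin{document}

\begin{abstract}
Bezhanishvili, Marra, McNeill and Pedrini proved that the polyhedra of dimension at most $d$ determine the intermediate logic of depth at most $d$. Their counter-models lie in Euclidean spaces of unbounded dimension. We find sharp bounds on the ambient dimension in this theorem and in all completeness theorems of its kind. For the logic of depth at most $d\geq1$, the optimal space is $\R^{d+1}$, and this space suffices for every starlike logic of depth $d$. Every finitely axiomatisable, polyhedrally complete logic of depth $d$ is complete for polyhedra in $\R^{d+2}$, which is optimal for all $d\geq 2$. Without finite axiomatisability the optimal bound is $2d$, and every value between $d$ and $2d$ occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Tarski \cite{Tarski} showed that the open subsets of a single Euclidean space, even of the line, refute every formula that is unprovable in intuitionistic logic $\IPC$. Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP} obtained a piecewise linear (PL) counterpart. They interpret formul\ae\ in the Heyting algebra of \emph{open subpolyhedra} of a compact polyhedron $P$, that is, complements in $P$ of polyhedra. Their main theorem says that the logic of all polyhedra of dimension at most $d$ is $\IPC+\BD_d$, where
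\[
\BD_0=p_0\vee\neg p_0,\qquad \BD_{d+1}=p_{d+1}\vee(p_{d+1}\to\BD_d).
\]
One feature of Tarski's result is missing here: the space is no longer fixed. A Kripke counter-model with $N$ points is turned into a polyhedron in $\R^N$. General position lowers $N$ to $2d+1$. We ask how much room is really needed.

The question applies to many logics. Write $\Log\mathcal P$ for the set of formul\ae\ valid in a class $\mathcal P$ of polyhedra, and call logics of this form \emph{polyhedrally complete}. Adam-Day, Bezhanishvili, Gabelaia and Marra \cite{Nerve} characterised these logics by their Nerve Criterion. They also extended the theorem of \cite{BMMP} to the \emph{starlike logics}. These are axiomatised by Jankov formul\ae\ of trees that branch only at the root, the two-pronged fork excepted, and they include $\IPC+\BD_d$ and Scott's logic. In \cite{Convex} the same authors axiomatised the logic of the $d$-simplex. The logics of polyhedra in the plane were described in \cite{Flat}, and the definable classes of polyhedra were characterised by Gabelaia and Tognetti \cite{GT}, building on Dekker \cite{Dekker}.

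The \emph{depth} of a logic $L$ is the least $d$ with $\BD_d\in L$. If $L$ is polyhedrally complete, its \emph{ambient dimension} $\amb L$ is the least $n$ such that $L$ is the logic of a class of polyhedra in $\R^n$. Let $\chi(Y_3)$ be the Jankov formula of the three-pronged fork.

\begin{mainthm}
Let $L$ be a polyhedrally complete logic of depth $d\geq1$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $L$ is starlike, then $\amb L=d$ when $\chi(Y_3)\in L$, and $\amb L=d+1$ otherwise. In particular, the polyhedra in $\R^n$ of dimension at most $d$ have logic $\IPC+\BD_d$ if, and only if, $n\geq d+1$.
\item If $L$ is finitely axiomatisable, then $\amb L\leq d+2$. For each $d\geq2$, equality holds for some such $L$.
\item In all cases $d\leq\amb L\leq 2d$. For each $d$, every integer in this range occurs.
\end{enumerate}
\end{mainthm}

Item (2) is the principal result. Its proof shows that a finite axiomatisation of a polyhedrally complete logic cannot forbid holes of a certain kind. After enough such holes have been made, any $d$-dimensional polyhedron fits into $\R^{d+2}$. By (3), the finiteness hypothesis cannot be dropped when $d\geq3$.

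Section \ref{s:pre} fixes the background. The upper bounds $2d$, $d+1$ and $d+2$ are obtained in Sections \ref{s:cut}, \ref{s:thin} and \ref{s:holes}, respectively. Section \ref{s:lower} gives the lower bounds, and Section \ref{s:main} assembles the proof.

\section{Preliminaries}\label{s:pre}

Our references are \cite{CZ} for intermediate logics and \cite{RS} for PL topology.

\subsection{Frames}
A \emph{frame} is a finite poset, and $\up a=\{b\mid b\geq a\}$. A \emph{p-morphism} is a map $f$ with $f[\up a]=\up f(a)$ for all $a$. We write $\langle A_1,\dots,A_k\rangle$ for the disjoint union of the $A_i$ with a new least element, the root. Let $I_a$ be the chain with $a$ points. The \emph{starlike trees} are the frames $\langle I_{a_1},\dots,I_{a_k}\rangle$. The \emph{fork} $Y_k$ is the one with $a_1=\dots=a_k=1$.

Each rooted frame $B$ has a \emph{Jankov formula} $\chi(B)$. It fails in a frame $A$ exactly when $A$ \emph{reduces} to $B$, meaning that some upper set of $A$ maps p-morphically onto $B$. A frame validates $\BD_d$ exactly when its chains have at most $d+1$ points, and $\IPC+\BD_d=\IPC+\chi(I_{d+2})$. By Segerberg's theorem, every logic of finite depth is the logic of its finite frames. For these facts see \cite[Chapters 2, 8 and 9]{CZ}.

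\subsection{Complexes}
A \emph{complex} $C$ is a finite set of non-empty polytopes, its \emph{cells}, which is closed under non-empty faces and in which intersecting cells meet in a common face. It is a frame under inclusion, and its union is $|C|$. A \emph{triangulation} is a complex of simplices. A \emph{facet} is a maximal cell. The \emph{carrier} of a point of $|C|$, or of a cell of a subdivision, is the least cell of $C$ containing it.

Let $\sigma$ be a simplex of a triangulation $\Sigma$, with link $\lk\sigma$. Then $\up\sigma\cong\langle\lk\sigma\rangle$. We shall use two standard facts.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} If $|\Sigma|\seq\R^n$, then $\lk\sigma$ embeds in the sphere $S^{n-\dim\sigma-1}$.
\item\label{L2} If a simplex $\sigma'$ of a subdivision has carrier $\sigma$, its link is PL homeomorphic to the join $S^{\dim\sigma-\dim\sigma'-1}*\lk\sigma$, where $S^{-1}=\emptyset$.
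\end{enumerate}

\subsection{Labellings}
Let $O$ be an open subpolyhedron of $P$, and let $A$ be a frame. A \emph{labelling} is a map $f\colon O\to A$ whose fibres are finite unions of relative interiors of simplices, and such that for each $x\in O$,
\begin{equation}\label{e:lab}
\text{all sufficiently small neighbourhoods of $x$ have image }\up f(x).
\end{equation}
These are the open polyhedral maps of \cite{Convex}, here defined on open subpolyhedra. We say that $P$ \emph{realises} $A$ if there is a surjective labelling $O\to A$ for some $O$. Carrier maps are labellings.

A triangulation of $P$ is \emph{compatible} with $f$ if each fibre is a union of relative interiors of its simplices. Such triangulations exist, and on them $f$ amounts to a p-morphism defined on an upper set.

\begin{lem}\label{l:basic}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item A formula fails in $P$ if, and only if, it fails in some triangulation of $P$. In particular, $\Log P$ is a PL invariant.
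\item If $P$ realises $A$, then $\Log P\seq\Log A$.
\item If a rooted frame validates $\Log\mathcal P$, some member of $\mathcal P$ realises it. Any frame validating $\Log\mathcal P$ is realised by a finite disjoint union of members of $\mathcal P$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (a) is contained in \cite[Sections 3 and 4]{BMMP}, and (b) follows from it. If $A$ is rooted and validates $\Log\mathcal P$, then $\chi(A)\notin\Log\mathcal P$. So a triangulation of a member of $\mathcal P$ reduces to $A$. For arbitrary $A$, apply this to each $\up a$.
\end{proof}

\section{Cutting by hyperplanes}\label{s:cut}

The following lemma transfers validity from one polyhedron to another. For simplicial $C$ it is known: see \cite[Theorem 4.1]{Dekker} and \cite[Proposition 1.2.12]{GT}. We need arbitrary cells.

\begin{lem}\label{l:cut}
If a polyhedron $Q$ realises a complex $C$, then $\Log Q\seq\Log|C|$.
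\end{lem}
\begin{proof}
Any triangulation of $|C|$ is refined by a complex obtained by cutting $C$ with finitely many hyperplanes, and is a p-morphic image of that complex. It therefore suffices to show that $Q$ realises the complex $C'$ obtained from one cut, say along the zero set of an affine function $h$.

The cells of $C'$ correspond to pairs $(c,s)$, where $c\in C$ and $s\in\{-1,0,1\}$ is a sign that $h$ takes on $\rint c$. Here $(c,s)\leq(c',s')$ exactly when $c\leq c'$ and $s\in\{0,s'\}$. Call $c$ \emph{mixed} if all three signs occur on $\rint c$. Otherwise just one does.

Let $f\colon O\to C$ be a surjective labelling, and take a compatible triangulation of $Q$. Define a function $u$, affine on each simplex of the barycentric subdivision, by giving the barycentre of a simplex $\tau$ the value
\begin{itemize}
\item $0$, if $\tau$ has no label;
\item $1$, if $f(\tau)$ is mixed;
\item the sign of $h$ on $\rint f(\tau)$, otherwise.
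\end{itemize}
Put $f'=(f,\sgn u)$. A point $x\in O$ lies in the open simplex spanned by the barycentres of a chain $\gamma$, whose largest member $\tau$ has label $c=f(x)$. If $c$ is not mixed, each value of $u$ on $\gamma$ is $0$ or the value at $\tau$. Hence $f'$ takes values in $C'$. Since $u$ is continuous, points near $x$ are sent into $\up f'(x)$.

We check that all of $\up f'(x)$ is attained near $x$. This is clear if $u(x)\neq0$. Suppose $u(x)=0$. Cells $c'\geq c$ that are not mixed cause no difficulty, so let $c'\geq c$ be mixed. It is enough to extend $\gamma$ to a chain on which $u$ takes both values $\pm1$ and whose largest member has label $c'$.

If $c$ is mixed, both values already occur on $\gamma$, because $u(x)=0$. We then add any $\rho\geq\tau$ with label $c'$. Otherwise $h$ vanishes on $c$. The faces of $c'$ covering $c$ generate the tangent cone of $c'$ along $c$, so $h$ is negative on the relative interior of one of them, say $c_-$. Lift $c<c_-<c'$ to $\tau<\tau_-<\rho$, and add $\tau_-$ and $\rho$ to $\gamma$.

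Finally, a mixed cell $c$ has a vertex $v$ with $h(v)<0$. Lifting $v<c$ gives an edge of the barycentric subdivision on which $f'$ takes all three values $(c,s)$. Thus $f'$ is onto.
\end{proof}

\begin{cor}\label{c:2d}
Let $\Sigma$ be a triangulation of dimension at most $d$, where $d\geq1$. Some polyhedron in $\R^{2d}$ realises $\Sigma$ and validates $\Log|\Sigma|$.
\end{cor}
\begin{proof}
For a vertex $v$, the link $\lk v$ embeds in $\R^{2d-1}$ by general position. So the cone $v*\lk v$ embeds in $\R^{2d}$. The disjoint union of these cones realises $\Sigma$.

Label the open star of $v$ in $|\Sigma|$ as follows. The point $v$ gets label $v$. If $y\in|\lk v|$ has carrier $\tau$ and $0<t<1$, then $(1-t)v+ty$ gets label $\tau$ when $t=1/2$, and $v*\tau$ otherwise. This shows that $|\Sigma|$ realises the complex $v*\lk v$, and Lemma \ref{l:cut} applies.
\end{proof}

\section{Thin subpolyhedra}\label{s:thin}

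In this section and the next, $\Sigma$ is a triangulation of dimension at most $d$, where $d\geq1$. We identify simplices with their sets of vertices, and points of $|\Sigma|$ with their vectors of barycentric coordinates. We put $\lk\emptyset=\Sigma$ and $\dim\emptyset=-1$.

\subsection{Clusters}\label{ss:clusters}
List the positive coordinates of $x\in|\Sigma|$ as $x_1\geq\dots\geq x_k$. The numbers $x_{i+1}/x_i$ are the \emph{ratios} of $x$. Given $0<\theta<1$, break the list at every ratio that is at most $\theta$. This divides the support of $x$ into a sequence of sets, the \emph{$\theta$-clusters} of $x$.

For a finite set $R\seq(0,1)$, cut each simplex of the barycentric subdivision by the hyperplanes $x_{i+1}=rx_i$ with $r\in R$. We obtain a complex $\Sigma_R$. An open cell of $\Sigma_R$ is specified by the support, the order of the coordinates including ties, and the position of each ratio relative to the members of $R$.

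\begin{construction}
Fix $\theta$. For each $\sigma\in\Sigma\cup\{\emptyset\}$ choose a graph $\Gamma_\sigma$ consisting of all the vertices and some of the edges of $\lk\sigma$. Let $X$ be the set of points of $|\Sigma|$ each of whose $\theta$-clusters is a vertex or an edge of $\Gamma_\sigma$, where $\sigma$ is the union of the preceding clusters. In a limit, clusters can only split or vanish. So $X$ is closed, and is the union of a subcomplex of $\Sigma_{\{\theta\}}$. We call $X$ a \emph{thin subpolyhedron}.
\end{construction}

The carrier map $X\to\Sigma$ is a surjective labelling. Indeed, $X$ contains the vertices of $\Sigma$. Moreover, the support of $x\in X$ can be enlarged to any simplex containing it by giving the new vertices tiny, rapidly decreasing coordinates, and this only appends singleton clusters.

Apply the construction to $\lk\sigma$, with the graphs $\Gamma_{\sigma\cup\tau}$, and call the result $Z_\sigma$. Thus $X=Z_\emptyset$. Let $X_\sigma$ be the cone with base $Z_\sigma$, which is a point if $\sigma$ is a facet. Sorting points by their first cluster decomposes $Z_\sigma$ into pieces of two kinds.
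\begin{itemize}
\item The points with first cluster $\{v\}$ form a copy of $X_{\sigma\cup\{v\}}$. The cone parameter is the first ratio, which ranges over $[0,\theta]$ if a missing ratio is read as $0$.
\item For an edge $vw$ of $\Gamma_\sigma$, the closure of the set of points with first cluster $\{v,w\}$ is a copy of $[\theta,1/\theta]\times X_{\sigma\cup\{v,w\}}$. The interval parameter is $x_v/x_w$, and the cone parameter is the second ratio. The two ends are the copies of $X_{\sigma\cup\{v,w\}}$ in the bases of $X_{\sigma\cup\{v\}}$ and $X_{\sigma\cup\{w\}}$.
\end{itemize}
These identifications carry cells onto cells. By passing to barycentric subdivisions, we see that they describe $Z_\sigma$ up to PL homeomorphism.

\subsection{Embedding thin subpolyhedra}

\begin{lem}\label{l:embed}
The polyhedron $X$ has a PL embedding in $\R^n$ in each of the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
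\item $n=d+2$.
\item Every $\Gamma_\sigma$ is a forest, $n\geq d$, and no $(n-1)$-simplex of $\Sigma$ lies in three $n$-simplices.
\end{enumerate}
\end{lem}
\begin{proof}
For $\sigma\in\Sigma\cup\{\emptyset\}$ let $B_\sigma$ be a PL ball of dimension $n-\dim\sigma$. By downward induction we embed $Z_\sigma$ in $\partial B_\sigma$, and hence its cone $X_\sigma$ in $B_\sigma$. We also embed the balls $B_\tau$, for $\tau$ covering $\sigma$, disjointly in $\partial B_\sigma$, extending the inclusions $X_\tau\seq Z_\sigma$. In case (a) we orient all balls and simplices, and require $B_\tau\to\partial B_\sigma$ to have as orientation sign the incidence number $[\tau:\sigma]$.

Put $m=n-\dim\sigma-1$, and take the disjoint union of the $m$-balls $B_\tau$. An edge of $\Gamma_\sigma$ determines a simplex $\rho$ containing exactly two covers $\tau,\tau'$ of $\sigma$. Attach a $1$-handle $[0,1]\times B_\rho$ along the copies of $B_\rho$ in $\partial B_\tau$ and $\partial B_{\tau'}$. By the decomposition above, the resulting $m$-manifold $H$ contains $Z_\sigma$. It remains to embed $H$ in $S^m$.

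In case (b), $H$ is a disjoint union of balls. If $m=0$ it has at most two points, by hypothesis. So $H$ embeds in $S^m$.

In case (a), multiply the orientation of each $B_\tau$ by $[\tau:\sigma]$. The identity
\[
[\rho:\tau][\tau:\sigma]=-[\rho:\tau'][\tau':\sigma]
\]
says that these orientations extend over the handles. If there are no handles, $H$ is empty or a disjoint union of balls of dimension $m\geq2$. If there are handles, then $\dim\sigma\leq d-2$, so $m\geq3$. Each component of the oriented handlebody $H$ is then a ball or a boundary connected sum of copies of $S^1\times[0,1]^{m-1}$. Either way, $H$ has an orientation-preserving embedding in $S^m$.

For $\sigma=\emptyset$ we obtain $X$ as a proper subpolyhedron of $S^n$.
\end{proof}

\subsection{Starlike axioms}

\begin{lem}\label{l:star}
Suppose each $\Gamma_\sigma$ consists of a spanning tree in each component of $\lk\sigma$. Then every starlike tree realised by $X$ is realised by $|\Sigma|$.
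\end{lem}
\begin{proof}
A polyhedron realises $I_a$ exactly when its dimension is at least $a-1$, and realises $Y_2$ exactly when its dimension is positive. So let $T=\langle I_{a_1},\dots,I_{a_k}\rangle$, with $k\geq2$ and $T\neq Y_2$.

Suppose a polyhedron realises $T$. In a compatible triangulation, take a simplex maximal among those labelled by the root. Its link has $k$ distinct components of dimensions at least $a_1-1,\dots,a_k-1$. Conversely, such a link yields a reduction to $T$: map these components onto the chains according to depth, and any other component to a leaf. Note that such a link is disconnected and is not a pair of points.

We now examine links in $X$. Let $x\in X$ have support $\nu$, and put $M=X\cap\rint\nu$. Near $x$, membership in $X$ imposes independent homogeneous conditions on the coordinates inside and outside $\nu$. So $X$ is locally the product of $M$ with the cone on $Z_\nu$.

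Further, $M$ is a PL manifold, possibly with boundary. To see this, let $r_i$ be the ratios of $x$. The functions $\ell_i(y)=y_{i+1}-r_iy_i$ for $r_i<1$, together with the differences $y_v-y_w$ for the pairs tied at $x$, form a PL chart of $\rint\nu$ at $x$. Whether a nearby point $y$ lies in $M$ depends only on the set $\{i\mid r_i=\theta,\ \ell_i(y)>0\}$, and membership persists when this set shrinks. So either $M$ fills the chart, or it is given by
\[
\max_S\min_{i\in S}\ell_i\leq0,
\]
with $S$ ranging over the excluded sets. This is the region below the graph of a PL function, in the direction that increases all the $\ell_i$ equally.

Take a triangulation of $X$ compatible both with the carrier map and with a labelling onto $T$. By what we have shown, the link of a simplex with carrier $\nu$ is homeomorphic to the join of $Z_\nu$ with a sphere, a ball, or the empty set. If it is disconnected and is not a pair of points, it is therefore homeomorphic to $Z_\nu$. By the choice of $\Gamma_\nu$, the components of $Z_\nu$ correspond to those of $\lk\nu$, and they have the same dimensions. Hence $\Sigma$ reduces to $T$.
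\end{proof}

\section{Finite axiomatisability, and making holes}\label{s:holes}

This section is devoted to the following result.

\begin{thm}\label{t:holes}
Let $L$ be polyhedrally complete and axiomatised by formul\ae\ in $k$ variables, with $k$ finite. If $|\Sigma|$ validates $L$, then some subpolyhedron of $|\Sigma|$ validates $L$, realises $\Sigma$, and has a PL embedding in $\R^{d+2}$.
\end{thm}

Choose numbers $0<\theta_{d+2}<\dots<\theta_3<1$. For $2\leq s\leq d+1$ let $P_s$ be the polyhedron of those points of $|\Sigma|$ whose $\theta_t$-clusters have fewer than $t$ elements whenever $s<t\leq d+2$. Then $P_{d+1}=|\Sigma|$. At the other end, $P_2$ lies in the thin subpolyhedron with $\theta=\theta_3$ in which all edges are allowed. So $P_2$ embeds in $\R^{d+2}$ by Lemma \ref{l:embed}(a). It realises $\Sigma$ through the carrier map, by the argument of Subsection \ref{ss:clusters}.

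For $s\geq3$, one passes from $P_s$ to $P_{s-1}$ by going through the simplices $\alpha$ with $s$ vertices, and deleting the points that have $\alpha$ as a $\theta_s$-cluster. Fix one such step, and call the sets before and after it $P$ and $P^\circ$. We assume that $P$ is a polyhedron validating $L$, and prove the same of $P^\circ$. This will establish the theorem.

\subsection{The shape of a hole}
Put $\theta=\theta_{s+1}$ and $\theta'=\theta_s$, and let
\[
U=\{x\in P\mid\alpha\text{ is a $\theta$-cluster of }x\}.
\]
This set is open in $P$, because $\theta$-clusters in $P$ have at most $s$ elements. Let $D$ consist of the points of $\rint\alpha$ all of whose ratios exceed $\theta$. Let $p\colon U\to D$ restrict the coordinates to $\alpha$ and normalise them. Put $E=p^{-1}(b)$, where $b$ is the barycentre of $\alpha$. Let $q(x)$ be obtained from $x\in U$ by replacing the ratios inside $\alpha$ by $1$, keeping the order and the other ratios.

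Changing the order and the ratios inside $\alpha$, with the ratios kept above $\theta$, does not affect membership in $P$. Indeed, it changes no $\theta_t$-cluster with $t>s$, and no $\theta_s$-cluster outside $\alpha$. Hence
\[
(p,q)\colon U\longrightarrow D\times E
\]
is a homeomorphism. At the frontier of $U$ it has the following property.
\begin{enumerate}[label={$(*)$}]
\item\label{pinch} Suppose $x^i\in U$ converge to $x\notin U$, and the $p(x^i)$ stay in a compact subset of $D$. Then any points $y^i\in U$ with $q(y^i)=q(x^i)$ also converge to $x$.
\end{enumerate}
For, the coordinates of $x^i$ in $\alpha$ must tend to $0$, since otherwise $\alpha$ would be a $\theta$-cluster of $x$. Up to normalisation, $y^i$ has the same coordinates as $x^i$ before $\alpha$. Its remaining coordinates differ by bounded factors, and so tend to $0$ as well.

For $\theta<\lambda<1$ let $D_\lambda\seq D$ be the set where all ratios are at least $\lambda$. The least ratio decreases strictly along rays from $b$. So the $D_\lambda$ are concentric PL balls of dimension $s-1$, and the closed region between two of them is a PL annulus $S^{s-2}\times[0,1]$. We have $P^\circ=P\setminus p^{-1}[\inte D_{\theta'}]$, which is thus a polyhedron.

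Choose $\theta<\eta<\theta'$, and let $R=\{\eta,\theta_3,\dots,\theta_{d+2}\}$. Then $P$ and $P^\circ$ are the unions of subcomplexes $C$ and $C^\circ$ of $\Sigma_R$. The sets $U$, $D$, $E$ and
\[
D^\circ=D\setminus\inte D_{\theta'},\qquad W=D_\eta\setminus\inte D_{\theta'}
\]
are unions of open cells. We use the same letters for their posets of cells. The map $(p,q)$ identifies the poset $U$ with $D\times E$. We call the cells of $D\setminus D_\eta$ \emph{outer}. They form an upper set of $D^\circ$, with complement $W$.

Let $G$ be any frame containing the outer cells as an upper set. Define a frame
\[
C[G]=(C\setminus U)\cup(G\times E).
\]
The two parts keep their orders, and $G\times E$ is an upper set. A cell $z\in C\setminus U$ lies below $(g,e)$ when either $z<e$ in $C$, or $g$ is outer and $z<(g,e)$ in $C$. By \ref{pinch}, we have $C=C[D]$ and $C^\circ=C[D^\circ]$.

\begin{lem}\label{l:subst}
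Suppose a surjective labelling $\lambda\colon D\to G$ agrees with the carrier map outside a compact set $D'$, where $D_\eta\seq D'\seq D$. Then $P$ realises $C[G]$.
\end{lem}
\begin{proof}
Label $x\in U$ by $\lambda(p(x))$ together with the carrier of $q(x)$. Label other points by their carriers. The fibres have the required form because $p$ is a projective map. Condition \eqref{e:lab} holds on the product $U$.

Let $x\notin U$ have carrier $z$, and let $e$ be a cell of $E$. If $z<e$, then by \ref{pinch} every label $(g,e)$ occurs arbitrarily near $x$. If not, then again by \ref{pinch} the points of $U$ near $x$ whose $q$-value has carrier $e$ have $p$-value outside $D'$. These points retain their carriers as labels. So \eqref{e:lab} holds at $x$.
\end{proof}

\subsection{A hole that $k$ variables cannot see}
We now use the pigeonhole principle on valuations, a device familiar from proofs of non-finite axiomatisability such as \cite{MSS}.

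\begin{construction}
Let $W$ have $t$ facets, and choose $N>t\cdot2^{k|E|}$, where $|E|$ is the number of cells of $E$. Let $J$ be the set of injections from the facets of $W$ into $\{1,\dots,N\}$. In $D^\circ$, replace $W$ by mutually incomparable copies $W_j$, for $j\in J$, each related to the outer cells as $W$ is. Then, for each $i\leq N$, merge into one maximal point $y_i$ all copies of facets $w$ in those $W_j$ with $j(w)=i$. Call the resulting frame $G$.
\end{construction}

\begin{lem}\label{l:valid}
The frame $C[G]$ validates $L$.
\end{lem}
\begin{proof}
Take a valuation of the $k$ variables in $C[G]$. Its restriction to $\{y_i\}\times E$ is one of at most $2^{k|E|}$ valuations in $E$. So there is $j_0\in J$ on whose range this restriction does not depend on $i$. Merge the corresponding points $y_i$ into one point $y$, obtaining a frame $G'$. The quotient map $C[G]\to C[G']$ is a p-morphism, and our valuation is pulled back along it. Since $P$ validates $L$, it suffices to show that $P$ realises $C[G']$. We construct a labelling $D\to G'$ as in Lemma \ref{l:subst}.

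Choose $\theta<\eta'<\eta$, and let $A=D_{\eta'}\setminus\inte D_{\theta'}$. Since $\eta'\notin R$, each point of $\partial D_{\eta'}$ can be moved into $\inte D_{\eta'}$ within its own open cell, by slightly increasing the ratios equal to $\eta'$. Hence the carrier map $A\to D^\circ$ satisfies \eqref{e:lab} everywhere, including on both boundary spheres.

List $J$ as $j_1,\dots,j_m$. Divide the ball $D_{\eta'}$ into $2m+1$ concentric annuli, numbered from the outside, and a central ball. Fold the annuli onto $A$ like an accordion. Thus each annulus is mapped by a PL homeomorphism, adjacent maps agree on the common sphere, and the first map fixes $\partial D_{\eta'}$.

Label each annulus through the carrier map of $A$. In doing so, read $W$ as $W_{j_i}$ on annuli $2i-1$ and $2i$, and as $W_{j_0}$ on the last annulus. This is consistent, because the index changes only over $\partial D_{\eta'}$, which misses $W$. Label the open central ball by $y$, and use the carrier map outside $D_{\eta'}$.

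Every cell of $W_{j_0}$ lies below $y$, so \eqref{e:lab} holds on the boundary of the central ball too. Every point of $G'$ occurs as a label.
\end{proof}

\begin{lem}\label{l:unglue}
Every polyhedron $Q$ that realises $C[G]$ realises $C^\circ$.
\end{lem}
\begin{proof}
Let $f\colon O\to C[G]$ be a surjective labelling, and fix a compatible triangulation of $Q$. The sets $V_i=f^{-1}[\{y_i\}\times E]$ are open and disjoint. Outside them, define $f'\colon O\to C^\circ$ from $f$ by forgetting the indices $j$.

Since $s\geq3$, the annulus $W$ is connected. So there is a sequence $w_0,\dots,w_m$ containing all its facets, in which $w_{l-1}$ and $w_l$ are distinct and share a cell $r_l$ of codimension one. In $D^\circ$ we have $\up r_l=\{r_l,w_{l-1},w_l\}$.

Fix $i$. Call a simplex of $Q$ \emph{active} if its label is $(g,e)$ with $g\leq y_i$. If $g=y_i$, give it the value $0$. Otherwise $g$ lies in a unique $W_j$, and we give it the least value $l$ with $j(w_l)=i$. Write a point $x$ with active carrier as a convex combination of the barycentres of a chain of simplices. Let $u(x)$ be the weighted average of the values of the active members of the chain. The function $u$ is continuous where defined, and is a quotient of affine functions on each barycentric simplex. For $x\in V_i$ with $f(x)=(y_i,e)$, put
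\[
f'(x)=\begin{cases}(w_l,e)&\text{if }|u(x)-l|<\frac12,\\ (r_l,e)&\text{if }u(x)=l-\frac12.\end{cases}
\]
The fibres of $f'$ have the required form. We verify \eqref{e:lab} in three cases.

Suppose $x\in V_i$. The condition is clear unless $u(x)=l-\frac12$ for some $l$. In that event the active members of the chain do not all have the same value. So on every open barycentric simplex whose closure contains $x$, the function $u$ takes values below, equal to, and above $l-\frac12$ arbitrarily near $x$. The labels near $x$ therefore make up $\up r_l\times\up e$.

Suppose $f(x)=(g,e)$, where $g$ is none of the $y_i$. If $g<y_i$, then $g$ lies in some $W_j$. All active members of the chain of $x$ then have their first label coordinate in the same $W_j$, so $u(x)=l$ with $j(w_l)=i$. Thus near $x$ the label $y_i$ is replaced by the facet $j^{-1}(i)$. Locally, $f'$ is $f$ followed by an isomorphism $\up f(x)\to\up f'(x)$.

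Suppose finally that $f(x)=z\in C\setminus U$, and let $e$ be a cell of $E$. If $z\not<e$, the labels $(g,e)$ near $x$ have $g$ outer and are unchanged. If $z<e$, we need every label $(\delta,e)$ with $\delta\in D^\circ$ to occur near $x$. When $\delta$ is not a facet of $W$, this follows from \eqref{e:lab} for $f$. For the facets of $W$ it then follows from the preceding case.

The same reasoning shows that $f'$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holes}]
By Lemma \ref{l:valid}, the frame $C[G]$ validates $L$. As $L$ is polyhedrally complete, Lemma \ref{l:basic}(c) gives a polyhedron $Q$ that validates $L$ and realises $C[G]$. By Lemma \ref{l:unglue}, $Q$ realises $C^\circ$. By Lemma \ref{l:cut}, $P^\circ=|C^\circ|$ validates $L$. So every deletion preserves $L$, and $P_2$ is as required.
\end{proof}

\section{Obstructions to embedding}\label{s:lower}

A lower bound must exclude all polyhedra in a given space that validate the logic and realise a chosen frame. We give two arguments of this kind.

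\subsection{Planarity}
Let $T=\langle Y_4,I_1\rangle$, and define
\[
\psi_2=\BD_2\wedge\chi(T),\qquad\psi_{d+1}=p_{d+1}\vee(p_{d+1}\to\psi_d),
\]
where the variables $p_i$ do not occur in $\chi(T)$.

\begin{lem}\label{l:planar}
For $d\geq2$, the logic $L=\IPC+\psi_d$ is polyhedrally complete, has depth $d$, and satisfies $\amb L\geq d+2$.
\end{lem}
\begin{proof}
The formula $\psi_d$ implies $\BD_d$, so $L$ is the logic of its finite frames. A frame validates $\psi_{d+1}$ exactly when $\up a$ validates $\psi_d$ for each non-minimal $a$.

Call a graph \emph{bad} if it is disconnected and one of its components maps p-morphically onto $Y_4$. Such a map is a $4$-colouring of the edges in which each vertex meets one colour or all four, and some vertex meets all four. Badness is invariant under subdivision. A triangulation validates $\psi_d$ exactly when it has dimension at most $d$ and no $(d-2)$-simplex has a bad link. By \ref{L2}, this depends only on the underlying polyhedron.

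\smallskip\noindent\emph{Completeness.}
We show that every rooted frame $A$ validating $\psi_d$ is a p-morphic image of a triangulation validating $\psi_d$. Note that a surjective p-morphism $\Lambda\to B$ extends to one from the cone on $\Lambda$ onto $\langle B\rangle$. In the cone, simplices missing the apex have connected links.

Let $d=2$ and $A=\langle B\rangle$. Form a graph $\Lambda$ with a vertex for each non-maximal $a\in B$ and a path for each maximal $m\in B$. For each $a<m$, add an edge from $a$ to the path of $m$, with distinct edges ending at distinct vertices of the path. Label the path and these edges by $m$. This gives a p-morphism onto $B$ that is bijective on components. Vertices of the paths have degree at most three. So a p-morphism from a component of $\Lambda$ to $Y_4$ factors through the corresponding component of $B$. Since $A$ does not reduce to $T$, the graph $\Lambda$ is not bad, and its cone is as required.

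For $d>2$, choose for each non-root $a\in A$ a triangulation that validates $\psi_{d-1}$ and maps onto $\up a$. The cone on their disjoint union is as required.

\smallskip\noindent\emph{The lower bound.}
Let $H$ have $33$ maximal points and, for each set of ten of them, one point lying below exactly those ten. Then $H$ is connected and does not map onto $Y_4$. Indeed, a colouring that uses four colours has nine points of one colour. Together with a point of another colour, they form a set of ten with exactly two colours. Hence $\langle H,I_1\rangle$ validates $\psi_2$. Adding a chain of $d-2$ points beneath it gives a frame $A$ that validates $L$ and refutes $\BD_{d-1}$. So $L$ has depth $d$.

Suppose $Q\seq\R^{d+1}$ validates $L$ and realises $A$. Lifting the added chain, we find a simplex $\sigma$ of dimension at least $d-2$ that is maximal among those labelled by the root of $\langle H,I_1\rangle$. Since $\dim Q\leq d$, we have $\dim\sigma=d-2$. By \ref{L1}, its link is a planar graph. It is the disjoint union of a graph $\Lambda$ mapping onto $H$ and a non-empty graph mapping to $I_1$.

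Call a vertex of $\Lambda$ \emph{big} if its label is not maximal. Call the components of the fibres over maximal points \emph{regions}. The incidence graph of big vertices and regions is simple, bipartite and planar, and each big vertex meets at least ten regions. So if a set of $a$ big vertices meets $b$ regions, then $10a\leq2(a+b)$, that is, $b\geq4a$.

By Hall's theorem we can assign to each big vertex four incident regions, no region being assigned twice. Give these four regions the four colours, and colour the remaining regions arbitrarily. This shows that $\lk\sigma$ is bad, a contradiction. Now apply Lemma \ref{l:basic}(c).
\end{proof}

\subsection{The van Kampen--Flores obstruction}
We use the following statement.
\begin{quote}
For $m\geq1$, every continuous map from the $\lceil m/2\rceil$-skeleton of the $(m+2)$-simplex to $\R^m$ sends some two disjoint faces to intersecting sets.
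\end{quote}
For even $m$ this is the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Matousek}. For odd $m$, add a vertex, send it to a point of $\R^{m+1}\setminus\R^m$, extend the map conically, and apply the even case.

\begin{lem}\label{l:vkf}
If $d+2\leq n\leq2d$, there is a $d$-dimensional polyhedron $P$ with $\amb\Log P=n$.
\end{lem}
\begin{proof}
Note that $n\geq4$. Put $r=\lceil n/2\rceil\leq d$. Let $K$ be the $(r-1)$-skeleton of an $n$-simplex in $\R^n$ with barycentre $o$. Let $\Sigma$ consist of the cone $o*K$ and a disjoint $d$-simplex with its faces, and put $P=|\Sigma|\seq\R^n$. Then $\langle K\rangle\cong\up o$ validates $\Log P$.

Suppose $\amb\Log P<n$. Then some $Q\seq\R^{n-1}$ validates $\Log P$ and realises $\langle K\rangle$. Take a simplex maximal among those labelled by the root, and let $\Lambda$ be its link. We obtain a surjective p-morphism $f\colon\langle\Lambda\rangle\to\langle K\rangle$ with $f[\Lambda]=K$.

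The frame $\langle\Lambda\rangle$ validates $\Log Q$, and hence $\Log P$. So $P$ realises it in turn. There are thus a simplex $\sigma$ in a subdivision of $\Sigma$ and a surjective p-morphism $g\colon\up\sigma\to\langle\Lambda\rangle$ sending only $\sigma$ to the root.

We determine the composite $fg$. Each non-maximal element of $\langle K\rangle$ lies below at least three maximal ones. Consequently:
\begin{enumerate}[label={$(\dagger)$}]
\item\label{two} if a point lies below exactly two maximal points, every p-morphism to $\langle K\rangle$ takes the same value on the two.
\end{enumerate}
Inside one facet of $\Sigma$, the facets of the subdivision that contain $\sigma$ are connected through interior faces of codimension one containing $\sigma$. By \ref{two}, the map $fg$ is constant on these facets. An element of $\langle K\rangle$ is determined by the maximal elements above it. Hence $fg=\varphi\kappa$, where $\kappa$ is the carrier map and $\varphi\colon\up\kappa(\sigma)\to\langle K\rangle$ is a surjective p-morphism.

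The only simplex of $\Sigma$ lying in as many facets as $K$ has is $o$. So $\sigma=o$, and $\varphi$ is an automorphism of $\langle K\rangle$. Replacing $f$ by $\varphi^{-1}f$, we may assume that $fg=\kappa$.

Radial projection identifies the link of $o$ in the subdivision with $|K|$. Since $g$ preserves order, it induces a simplicial map of barycentric subdivisions, and thus a continuous map $|K|\to|\Lambda|$. This map sends each face $\tau$ into the subcomplex $\{\rho\in\Lambda\mid f(\rho)\leq\tau\}$. So disjoint faces have disjoint images.

By \ref{L1}, $|\Lambda|$ embeds in $S^{n-2}$. It is not the whole sphere, for then \ref{two} would make $f$ constant on facets. So $|\Lambda|$ embeds in $\R^{n-2}$. This contradicts the statement above, with $m=n-2$.
\end{proof}

\section{Proof of Theorem}\label{s:main}

\begin{proof}[Proof of Theorem]
The polyhedra validating $L$ have dimension at most $d$, and some have dimension $d$. A class with logic $L$ must contain one of the latter, so $\amb L\geq d$.

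Let $\varphi\notin L$. By Lemma \ref{l:basic}(a), $\varphi$ fails in a triangulation $\Sigma$ such that $|\Sigma|$ validates $L$. It then fails in every polyhedron realising $\Sigma$. So to prove $\amb L\leq n$ it suffices to find a polyhedron in $\R^n$ that validates $L$ and realises $\Sigma$.

\smallskip\noindent(1) Take $X$ as in Lemma \ref{l:star}. It validates $L$ and realises $\Sigma$. By Lemma \ref{l:embed}(b) it embeds in $\R^{d+1}$. If $\chi(Y_3)\in L$, no $(d-1)$-simplex of $\Sigma$ lies in three $d$-simplices, so $X$ embeds in $\R^d$.

Suppose $\chi(Y_3)\notin L$. Let $B$ be the join of a $(d-1)$-simplex $\sigma$ with three points. By \ref{L2}, a disconnected link in a triangulation of $B$ consists of two or three points. So the only starlike trees that $B$ realises are $Y_2$, $Y_3$ and the chains with at most $d+1$ points. None of their Jankov formul\ae\ belongs to $L$, and therefore $B$ validates $L$.

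Let $v$ be a vertex of $\sigma$, and consider the frame $\up v$ in the join triangulation of $B$. Any polyhedron realising this frame has a simplex of dimension at least $d-1$ lying in three facets. This is impossible in $\R^d$, so $\amb L=d+1$. The final assertion of (1) follows, since $\IPC+\BD_d$ is starlike and, by \cite{BMMP}, polyhedrally complete.

\smallskip\noindent(2) The bound follows from Theorem \ref{t:holes}, and its sharpness from Lemma \ref{l:planar}.

\smallskip\noindent(3) The upper bound follows from Corollary \ref{c:2d}. The value $d$ is attained by the logic of the $d$-simplex, and $d+1$ by $\IPC+\BD_d$. Lemma \ref{l:vkf} supplies the remaining values.
\end{proof}

\begin{rem}
The upper bounds apply to one counter-model at a time, and their proofs do not use the depth of $L$. So they hold for polyhedrally complete logics of infinite depth as well, with $d$ the dimension of the counter-model.
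\end{rem}

\begin{rem}
To list the logics of the polyhedra of dimension at most $d$ in $\R^n$ for all $1\leq d\leq n$, one needs, besides (1), only the case $d=n$. Its axiom is obtained by starting the recursion of Section \ref{s:lower} from $\psi_1=\BD_1\wedge\chi(Y_3)$ instead. Soundness holds because an $(n-1)$-simplex in $\R^n$ lies in at most two $n$-simplices. For completeness, the rooted frames of $\psi_1$ are images of a triangulated segment, and each cone on a disjoint union, as in Lemma \ref{l:planar}, costs one dimension. For $n=2$ see \cite{Flat}. To our recollection the general case is noted in \cite{Convex}, and we claim no novelty for it.
\end{rem}

\begin{rem}
By the Theorem, a finitely axiomatisable, polyhedrally complete logic of depth $d$ has ambient dimension $d$, $d+1$ or $d+2$. We do not know whether the value can be computed from the axioms.
\end{rem}

\end{document}
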